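\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\bigcell}{\mathcal{B}_{1,1}}
\newcommand{\pcell}{\mathcal{P}_1}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\stilde}{\widetilde{\mathcal{S}}}
\newcommand{\su}{\mathfrak{su}_{1,1}}
\newcommand{\dd}{\textup{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bbar}{\begin{pmatrix}}
\newcommand{\ebar}{\end{pmatrix}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

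\title[The singular Bj\"orling problem in $\LL^3$]{A Short Solution of the Singular Bj\"orling Problem for Spacelike Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brander's theorem on the singular Bj\"orling problem for spacelike surfaces of constant non-zero mean curvature in Lorentz-Minkowski $3$-space, including his formula for the holomorphic potential. In the untwisted loop group, the Iwasawa big cell and the first small cell together form a single open cell, on which one factorization describes regular and singular points alike. Existence becomes a computation with $2\times2$ matrices along the curve, and uniqueness a comparison of Taylor series. We also recover Brander's conditions for cuspidal edges, swallowtails and cuspidal cross caps, and show that his weak non-degeneracy condition always holds.
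\end{abstract}

\keywords{Constant mean curvature, loop groups, Bj\"orling problem, singularities}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 53A35}

\maketitle

\section{Introduction}

The method of Dorfmeister, Pedit and Wu (DPW) \cite{dpw} constructs constant mean curvature (CMC) surfaces from holomorphic maps into a loop group. Brander, Rossman and Schmitt \cite{brs} adapted it to spacelike surfaces in Lorentz-Minkowski space $\LL^3$, where the surfaces obtained can have singularities. Brander \cite{brander} then showed how to prescribe the singular curve and the type of singularity. The purpose of this article is to prove his results by a shorter route.

\subsection{Singular surfaces and the Bj\"orling problem}
For maximal surfaces in $\LL^3$, the generic singularities are the \emph{cuspidal edge}, the \emph{swallowtail} and the \emph{cuspidal cross cap} \cite{uy,fsuy}. Up to local diffeomorphisms of source and target, these are the germs at the origin of
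\[
(x^2,\,x^3,\,y),\qquad (3x^4+x^2y,\,4x^3+2xy,\,y),\qquad (x,\,y^2,\,xy^3).
\]
The \emph{singular Bj\"orling problem} asks for a conformally parameterized surface $f(x,y)$ with given values of $f$ and $f_y$ on the line $y=0$, where $f_x$ and $f_y$ are to be null and parallel. Kim and Yang \cite{ky} solved it for maximal surfaces, and Brander for constant mean curvature $H\neq0$.

\subsection{The DPW method and the first small cell}
In the DPW method one factorizes a holomorphic frame $\hat\Phi$ and applies the Sym-Bobenko formula to the first factor. The factorization exists where $\hat\Phi$ lies in an open set $\bigcell$, the big cell. The singularities considered here occur where $\hat\Phi$ reaches a part $\pcell$ of its boundary, and there the first factor blows up.

The proof in \cite{brander} therefore introduces a second frame, related to the first by an explicit factorization with three cases. Uniqueness requires a normal form for the potential along a singular curve, followed by the removal of a remaining gauge freedom. The singularity types require the limits of the normal, the metric and their derivatives at the curve.

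\subsection{Results of this article}
We avoid these steps by one observation (Lemma \ref{celllemma}). After untwisting,
\[
\bigcell\sqcup\pcell=\Omega\cdot\Lambda_+,
\]
where $\Omega$ is the group of based loops in $SU_{1,1}$, and $\Lambda_+$ is the group of \emph{all} loops in $SL(2,\C)$ that extend holomorphically to the unit disc. Both factors are real analytic on the whole of this open set, so there are no limits to take. The usual DPW computation then gives, at every point, a formula for $f_z$ and the equation $f_{xx}+f_{yy}=H[f_x,f_y]$. The formula yields existence and the equation yields uniqueness.

Theorem \ref{bjorlingthm} below is Theorem 4.1 of \cite{brander}, with the same class of surfaces and the same potential. Theorem \ref{typethm} consists of Theorems 5.7 and 5.9 of that paper. There are two small additions. Every generalized $H$-surface is weakly non-degenerate (Corollary \ref{weakcor}), and the big cell hypothesis in Brander's theorem holds exactly when the prescribed null direction is not constant (Proposition \ref{thetaprop}; sufficiency is in \cite{brander}).

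The proofs use no result of \cite{brander} or \cite{brs}, and no global decomposition of the loop group: the inverse function theorem suffices. To name the singularities in Section \ref{typesection} we quote, as Brander does, the general recognition criteria of \cite{krsuy} and \cite{fsuy}.

\subsection{Related approaches}
Several ingredients are known. The untwisting isomorphism appears in \cite{brs}, as do the three cases for factorizing a constant matrix, which underlie Lemma \ref{celllemma}. The analytic extension of the surface across $\pcell$ was also first proved there. The untwisted Sym-Bobenko formula is used for Euclidean space in \cite{skkr}, and frames based at a point of the circle go back to Uhlenbeck's extended solutions \cite{uhlenbeck}. The idea of obtaining a potential by extending a frame holomorphically from a curve is due to Brander and Dorfmeister \cite{bd}.

G\'alvez, Jim\'enez and Mira \cite{gjm} study conelike singularities, where the initial curve is a point, through the Cauchy problem for the same elliptic system, with variable $H$ and without loop groups. Our uniqueness argument takes this point of view, and Corollary \ref{weakcor} is close to their nodal set argument for the Gauss map. Solving the Cauchy problem does not by itself give a holomorphic potential, or place the solution in Brander's class.

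Umeda \cite{umeda} characterized the three singularities in terms of the Gauss map, using the representation of Akutagawa and Nishikawa \cite{an}; see also \cite{hks}. Lemma \ref{locallemma} is a version of that representation, with the Gauss map written as an exponential as in \cite{fsuy}.

\section{Background material}
This section contains only definitions, which follow \cite{brs} and \cite{brander}. The constant $H>0$ is fixed.

\subsection{Minkowski space and the loop groups}
Identify $\LL^3$ with $\su$, with the metric $\langle X,Y\rangle=\frac12\operatorname{tr}(XY)$. The matrices
\[
e_1=\bbar 0&1\\1&0\ebar,\qquad e_2=\bbar 0&i\\-i&0\ebar,\qquad e_3=\bbar i&0\\0&-i\ebar
\]
form an orthonormal basis with $e_3$ timelike. Coordinates, and the Euclidean products $X\cdot Y$ and $X\times Y$, refer to this basis. All products are extended complex bilinearly, and
\begin{equation}\label{triple}
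\langle [X,Y],Z\rangle=2\,(X\times Y)\cdot Z.
\end{equation}
Let $\tau$ be the complex conjugation of $\mathfrak{sl}(2,\C)$ that fixes $\su$. The group
\[
G=\left\{\bbar u_1&u_2\\ \varepsilon\bar u_2&\varepsilon\bar u_1\ebar \;:\; |u_1|^2-|u_2|^2=\varepsilon=\pm1\right\}
\]
has identity component $SU_{1,1}$.

Loops are maps on $\SSS^1$ of a fixed Sobolev class of order greater than $3/2$. They are thus $C^1$, and the loop groups are Banach Lie groups. Let $\uu^\C$ be the group of loops $\hat X(\lambda)$ in $SL(2,\C)$ that are \emph{twisted}: the diagonal entries are even in $\lambda$ and the others are odd. Its subgroups $\uu$, $\uu_1$ and $\uu^\C_+$ consist respectively of the loops in $G$, the loops in $SU_{1,1}$, and the loops extending holomorphically to the unit disc. The \emph{big cell} and the \emph{first small cell} are
\[
\bigcell=\uu\cdot\uu^\C_+,\qquad \pcell=\uu_1\cdot\omega_1\cdot\uu^\C_+,\qquad\text{where }\ \omega_1=\bbar 1&0\\ \lambda^{-1}&1\ebar.
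\]

\subsection{Generalized $H$-surfaces}
The Sym-Bobenko formula assigns to $\hat F\in\uu$ the point
\[
\sym_1(\hat F)=-\frac1{2H}\Big(\hat Fe_3\hat F^{-1}+2i\lambda\,\hat F_\lambda\hat F^{-1}\Big)\Big|_{\lambda=1}\in\LL^3.
\]
For $\hat\Phi=\hat F\hat B\in\bigcell$, or $\hat\Phi=\hat F\omega_1\hat B\in\pcell$, factorized as in the definition of the cell, put $\stilde_1(\hat\Phi)=\sym_1(\hat F)$. Lemma \ref{celllemma} will show that the choice of factors does not matter.

A \emph{standard potential} on a Riemann surface $\Sigma$ is a holomorphic $1$-form $\sum_{j\ge-1}\hat\xi_j\lambda^j\,\dd z$ with values in $Lie(\uu^\C)$, such that the $(1,2)$ entry $a$ of $\hat\xi_{-1}$ has no zeros. A \emph{holomorphic frame} is a map $\hat\Phi:\Sigma\to\uu^\C$ for which $\hat\Phi^{-1}\dd\hat\Phi$ is a standard potential. It determines, up to a translation, a map
\begin{equation}\label{fdef}
f=\stilde_1(\hat\Phi)+\textup{constant}\qquad\text{on}\quad\Sigma_s=\hat\Phi^{-1}(\bigcell\cup\pcell).
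\end{equation}

\begin{definition}
A \emph{generalized $H$-surface} is a map from a Riemann surface to $\LL^3$ given locally by \eqref{fdef}, for a holomorphic frame that takes at least one value in $\bigcell$. It is \emph{weakly non-degenerate} if through each point of $\hat\Phi^{-1}(\pcell)$ there passes a regular real analytic curve contained in $\hat\Phi^{-1}(\pcell)$.
\end{definition}

In \cite{brander} the Sym-Bobenko formula may be evaluated at any $\lambda_0\in\SSS^1$. This gives no further maps. Indeed, the substitution $\lambda\mapsto\lambda_0\lambda$ preserves standard potentials, and it preserves both cells because it conjugates $\omega_1$ by a constant diagonal element of $SU_{1,1}$.

\section{The Weierstrass representation at singular points}

\subsection{One factorization for two cells}
Every twisted loop can be written uniquely as
\[
\hat X(\lambda)=D\,X(\mu)\,D^{-1},\qquad \mu=\lambda^2,\quad D=\operatorname{diag}(\lambda,1).
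\]
In other words, $X$ is obtained by dividing the $(1,2)$ entry of $\hat X$ by $\lambda$ and multiplying the $(2,1)$ entry by $\lambda$. We use $\hat X\mapsto X$ to identify $\uu^\C$ with the group $\Lambda$ of all loops in $SL(2,\C)$, and likewise for the Lie algebras. \emph{Dropping a hat always means this untwisting.} Its advantage is that $\omega_1$ becomes the constant matrix
\[
\omega=\bbar1&0\\1&1\ebar.
\]

Let $\Lambda_+\subset\Lambda$ be the subgroup of loops that extend holomorphically to $|\mu|<1$. Let $\Omega$ be the group of loops $E$ in $SU_{1,1}$ with $E(1)=I$. The elements of $Lie(\Omega)$ are exactly the loops
\begin{equation}\label{lieomega}
\sum_{j\ge1}\Big((\mu^{-j}-1)\,X_j+(\mu^j-1)\,\tau(X_j)\Big),\qquad X_j\in\mathfrak{sl}(2,\C).
\end{equation}

\begin{lemma}\label{celllemma}
Multiplication $\Omega\times\Lambda_+\to\Lambda$ is a real analytic diffeomorphism onto an open set, and this set is $\bigcell\sqcup\pcell$. Let $E\in\Omega$ and $B\in\Lambda_+$, and let $(p,q)^T$ be the first column of $B_0=B|_{\mu=0}$. Then $EB\in\pcell$ if and only if $|p|=|q|$, and on both cells
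\begin{equation}\label{sym}
\stilde_1(EB)=-\frac1{2H}\,e_3-\frac{2i}{H}\,E_\mu\big|_{\mu=1}.
\end{equation}
\end{lemma}

\begin{proof}
If $E\in\Omega\cap\Lambda_+$, then neither the entries of $E$ nor their conjugates have negative Fourier modes. So $E$ is constant and equals $I$, and multiplication is injective. By \eqref{lieomega}, $Lie(\Lambda)=Lie(\Omega)\oplus Lie(\Lambda_+)$. The inverse function theorem shows that multiplication is a real analytic local diffeomorphism at $(I,I)$. Translating by $\Omega$ on the left and by $\Lambda_+$ on the right, it is one everywhere.

Under untwisting, $\uu=\Omega\cdot G$ and $\uu_1=\Omega\cdot SU_{1,1}$, while $\uu^\C_+$ consists of those $B\in\Lambda_+$ for which $B_0$ is upper triangular, that is, fixes $[1:0]\in\C P^1$. Since $G$ and $\omega$ lie in $\Lambda_+$, it follows that
\[
\bigcell=\{EB:\ [p:q]\in G\cdot[1:0]\},\qquad \pcell=\{EB:\ [p:q]\in SU_{1,1}\cdot[1:1]\}.
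\]
The first of these orbits is $\{|p|\ne|q|\}$, and the second is the circle $\{|p|=|q|\}$.

Finally, differentiating $\hat F=DFD^{-1}\in\uu$ gives
\[
\hat Fe_3\hat F^{-1}+2i\lambda\,\hat F_\lambda\hat F^{-1}=e_3+4i\mu\,DF_\mu F^{-1}D^{-1}.
\]
If $EB$ equals $FB'$ or $F\omega B'$ with $B'\in\uu^\C_+$, then $E=F\,F(1)^{-1}$ by injectivity. Hence $F_\mu F^{-1}=E_\mu E^{-1}$, and setting $\lambda=1$ gives \eqref{sym}.
\end{proof}

\subsection{The equations satisfied by the surface}
For the rest of this section, $\hat\Phi$ is any holomorphic frame, $f$ is given by \eqref{fdef}, and $z=x+iy$ is a local coordinate. The untwisted standard potentials are those of the form
\begin{equation}\label{standard}
\xi=\Phi^{-1}\dd\Phi=\big(a\,e_+\,\mu^{-1}+\text{non-negative powers of }\mu\big)\,\dd z,\qquad e_+=\bbar0&1\\0&0\ebar,
\end{equation}
with $a$ nowhere zero. By Lemma \ref{celllemma}, the set $\Sigma_s$ is open, and on it $\Phi=EB$, where $E$, $B$ and $f$ are all real analytic.

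\begin{proposition}\label{mainprop}
At every point of $\Sigma_s$,
\begin{gather}
f_z=\frac{2ia}{H}\,B_0\,e_+B_0^{-1}=\frac{2ia}{H}\bbar -pq&p^2\\-q^2&pq\ebar,\label{fz}\\
f_{xx}+f_{yy}=H\,[f_x,f_y].\label{pde}
\end{gather}
\end{proposition}

\begin{proof}
The only negative Fourier mode of $E^{-1}\dd E=B\xi B^{-1}-\dd B\,B^{-1}$ is $\mu^{-1}A\,\dd z$, where $A=aB_0e_+B_0^{-1}$. By \eqref{lieomega},
\[
E^{-1}\dd E=(\mu^{-1}-1)\,A\,\dd z+(\mu-1)\,\tau(A)\,\dd\bar z.
\]
Differentiate with respect to $\mu$ at $\mu=1$, where $E=I$, and use \eqref{sym}. This gives $A=\frac H{2i}f_z$, which is \eqref{fz}, and $\tau(A)=-\frac H{2i}f_{\bar z}$. With these substitutions, the Maurer-Cartan equation for $E^{-1}\dd E$ reads
\[
(2-\mu-\mu^{-1})\Big(f_{z\bar z}-\frac H{2i}\,[f_z,f_{\bar z}]\Big)=0.
\]
Since $[f_z,f_{\bar z}]=\frac i2[f_x,f_y]$, this is \eqref{pde}.
\end{proof}

From \eqref{fz} we get $\langle f_z,f_z\rangle=0$ and $\langle f_z,f_{\bar z}\rangle=2H^{-2}|a|^2(|p|^2-|q|^2)^2$. So on $\Phi^{-1}(\bigcell)$ the map $f$ is a conformal spacelike immersion, and \eqref{pde} says that its mean curvature is $H$. On $\Phi^{-1}(\pcell)$ the vectors $f_x$ and $f_y$ are null and orthogonal, hence linearly dependent. Thus $\Phi^{-1}(\pcell)$ is exactly the singular set of $f$.

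\subsection{The singular set}
For $\Theta\in\C$, define the null vector
\[
\ell(\Theta)=(\cos\Theta,\,\sin\Theta,\,1)=\bbar i&e^{i\Theta}\\ e^{-i\Theta}&-i\ebar.
\]

\begin{lemma}\label{locallemma}
Near a singular point, $f_z=w\,\ell(\Theta)$ for complex valued real analytic functions $w\neq0$ and $\Theta=\alpha+i\beta$, and the singular set is $\{\beta=0\}$. The vector $m=(\cos\alpha,\,\sin\alpha,\,-\cosh\beta)$ satisfies $m\cdot\dd f=0$, and
\begin{equation}\label{local}
f_x\times f_y=4|w|^2\sinh\beta\;m,\qquad \Theta_{\bar z}=-2iH\,\bar w\,\sinh^2\beta.
\end{equation}
\end{lemma}

\begin{proof}
At a singular point $|p|=|q|\ne0$. In \eqref{fz} we can therefore put $w=-2apq/H$ and $e^{i\Theta}=-ip/q$, and then $|p/q|=e^{-\beta}$. The addition formulas give
\[
m\cdot\ell(\Theta)=0,\qquad \ell(\Theta)\times\ell(\bar\Theta)=2i\sinh\beta\;m,\qquad m\cdot\ell'(\Theta)=-i\sinh\beta.
\]
The first identity gives $m\cdot\dd f=0$. The second gives the formula for $f_x\times f_y=-2i\,f_z\times f_{\bar z}$. Now take the Lorentzian product of \eqref{pde} with $\ell'(\Theta)$. Since $\langle\ell,\ell'\rangle=0$ and $\langle\ell',\ell'\rangle=1$, the left side is $4w\Theta_{\bar z}$. By \eqref{triple} and the third identity, the right side is $-8iH|w|^2\sinh^2\beta$.
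\end{proof}

\begin{corollary}\label{weakcor}
Every generalized $H$-surface is weakly non-degenerate.
\end{corollary}

\begin{proof}
Let $z=0$ be a singular point. We need a curve through $0$ on which $\beta$ vanishes, so we may assume $\beta\not\equiv0$. By \eqref{local}, $\beta_{z\bar z}=\Im\Theta_{z\bar z}$ is the product of $\beta$ with a real analytic function. The lowest order homogeneous term of $\beta$ is therefore harmonic. In polar coordinates it is a non-zero multiple of $\varrho^n\sin n(\phi-\phi_0)$, for some $n\ge1$ and $\phi_0$. Hence $\varrho^{-n}\beta(\varrho e^{i\phi})$ is real analytic near $(\varrho,\phi)=(0,\phi_0)$, and vanishes at that point with non-zero $\phi$-derivative. The implicit function theorem gives the required curve $\varrho\mapsto\varrho e^{i\phi(\varrho)}$, $-\delta<\varrho<\delta$.
\end{proof}

\section{Prescribing the singular curve: the Bj\"orling problem}

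Let $J\subset\R\subset\C$ be an open interval containing $0$. By \emph{singular Bj\"orling data} we mean real analytic maps $f_0,v:J\to\LL^3$ such that, at each point, $f_0'$ and $v$ are null, linearly dependent, and not both zero. If $s$ and $t$ are their third coordinates, then $(f_0'-iv)/(s-it)$ is a real null vector with third coordinate $1$. Thus
\[
f_0'=s\,\ell(\theta),\qquad v=t\,\ell(\theta),
\]
with $s,t,\theta:J\to\R$ real analytic. Extend these three functions holomorphically to a simply connected domain $\Sigma\supset J$ on which $s-it$ has no zeros. Brander's potential is
\[
\hat\xi_\omega=\bbar -a\lambda^{-2}+ir+\tilde a\lambda^2& a\lambda^{-1}+\tilde b\lambda-\tilde a\lambda^3\\[2pt]
-a\lambda^{-3}+b\lambda^{-1}+\tilde a\lambda& a\lambda^{-2}-ir-\tilde a\lambda^2\ebar\dd z,
\]
where
\[
a=\tfrac H4(-s+it),\qquad \tilde a=\tfrac H4(-s-it),\qquad b=-\tilde b=\tfrac i2Ht,\qquad r=\tfrac12(\theta'+Ht).
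\]
Since $b=a-\tilde a$ and $ir=\frac i2\theta'+b$, it untwists to
\begin{equation}\label{potential}
\xi_\omega=\Big(\frac{\theta'}2\,e_3+kM\Big)\dd z,\qquad k=a(1-\mu^{-1})-\tilde a(1-\mu),\qquad M=\bbar1&-1\\1&-1\ebar.
\end{equation}
With $R=\exp\big(\frac{2\theta+\pi}4\,e_3\big)$ we have
\begin{equation}\label{identities}
\omega\,e_+\,\omega^{-1}=-M,\qquad R\,(iM)\,R^{-1}=\ell(\theta),\qquad R^{-1}R'=\frac{\theta'}2\,e_3.
\end{equation}
Let $\hat\Phi_\omega:\Sigma\to\uu^\C$ be the solution of $\hat\Phi_\omega^{-1}\dd\hat\Phi_\omega=\hat\xi_\omega$ that equals $R(0)$ at $z=0$. In \cite{brander} the data are first rotated so that $\theta(0)=-\pi/2$, and this initial value is then $I$.

\begin{theorem}[Brander]\label{bjorlingthm}
Let $f_0,v$ be singular Bj\"orling data, and assume that $\hat\Phi=\hat\Phi_\omega\,\omega_1$ takes at least one value in $\bigcell$. Then
\[
f=\stilde_1(\hat\Phi_\omega)+\frac1{2H}\,e_3+f_0(0)
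\]
is a weakly non-degenerate generalized $H$-surface. Its domain $\Sigma_s$ is an open set containing $J$, and
\begin{equation}\label{cauchy}
f=f_0,\qquad f_x=f_0',\qquad f_y=v\qquad\text{along }J.
\end{equation}
Any generalized $H$-surface satisfying \eqref{cauchy} coincides with $f$ on a neighbourhood of $J$.
\end{theorem}

\begin{proof}
\textbf{Existence.} By \eqref{potential} and \eqref{identities}, the only negative Fourier mode of $\Phi^{-1}\dd\Phi=\omega^{-1}\xi_\omega\,\omega$ is $a\,e_+\mu^{-1}\dd z$. So $\hat\Phi$ is a holomorphic frame. Since $\omega\in\Lambda_+$, Lemma \ref{celllemma} shows that $\stilde_1(\hat\Phi_\omega)$ and $\stilde_1(\hat\Phi)$ have the same domain and are equal. Thus $f$ is a generalized $H$-surface, and it is weakly non-degenerate by Corollary \ref{weakcor}.

On $J$ we have $\tilde a=\bar a$, so $k$ is imaginary for $|\mu|=1$. As $iM=e_3-e_2$, the form $\xi_\omega$ is $\su$-valued along $J$, and $\Phi_\omega(x)$ is a loop in $SU_{1,1}$. Its value at $\mu=1$ is $R(x)$, because $k$ vanishes at $\mu=1$. Hence $J\subset\Sigma_s$, and the factors of $\Phi$ along $J$ are
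\[
E=\Phi_\omega R^{-1},\qquad B=R\,\omega.
\]
Now \eqref{fz} and \eqref{identities} give, along $J$,
\begin{equation}\label{fzJ}
f_z=\frac{2ia}H\,R\,\omega\,e_+\,\omega^{-1}R^{-1}=-\frac{2a}H\,\ell(\theta)=\frac{s-it}2\,\ell(\theta).
\end{equation}
That is, $f_x=f_0'$ and $f_y=v$. At $z=0$ we have $E=I$, so $f(0)=f_0(0)$ by \eqref{sym}. This proves \eqref{cauchy}.

\textbf{Uniqueness.} Any generalized $H$-surface is real analytic and satisfies \eqref{pde}. Expand it near a point of $J$ as $\sum_j c_j(x)y^j$. The coefficient of $y^j$ in \eqref{pde} expresses $(j+2)(j+1)c_{j+2}$ in terms of $c_0,\dots,c_{j+1}$ and their derivatives. So $c_0=f_0$ and $c_1=v$ determine the whole series.
\end{proof}

The computation \eqref{fzJ} did not use the hypothesis on $\bigcell$. It shows that $J$ consists of singular points, and that in Lemma \ref{locallemma} we may take $\Theta=\theta$ on $J$. Then $\Theta_{\bar z}=0$ on $J$ by \eqref{local}, so $\dd\Theta=\theta'\dd z$ there. In real terms,
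\begin{equation}\label{jet}
\beta=0,\qquad \dd\alpha=\theta'\,\dd x,\qquad \dd\beta=\theta'\,\dd y\qquad\text{at points of }J.
\end{equation}

\begin{proposition}\label{thetaprop}
The frame $\hat\Phi=\hat\Phi_\omega\,\omega_1$ takes a value in $\bigcell$ if and only if $\theta$ is not constant.
\end{proposition}

\begin{proof}
If $\theta'(x_0)\ne0$, then by \eqref{jet} there are points near $x_0$ with $\beta\ne0$, and these are mapped into $\bigcell$.

Suppose that $\theta$ is constant. Since $M^2=0$, we have $\Phi_\omega=R\exp(KM)$, where $K=c(1-\mu^{-1})-\tilde c(1-\mu)$ and $c,\tilde c$ are the integrals of $a,\tilde a$ from $0$ to $z$. Put $K_+=(\bar c-\tilde c)(1-\mu)$. Then $K-K_+$ is imaginary for $|\mu|=1$, and so, for every $z\in\Sigma$,
\[
\Phi=R\exp\big((K-K_+)M\big)\cdot\omega\cdot(I-K_+e_+)\in\pcell.\qedhere
\]
\end{proof}

\subsection{Example}
Take the helix $f_0(x)=(-\cos x,\,-\sin x,\,x)$ and $v=xf_0'$, so that $s=1$, $t=x$ and $\theta=x-\pi/2$. The untwisted potential is
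\[
\xi_\omega=\Big\{\frac12\,e_3+\frac H4\Big(\mu^{-1}-\mu+iz\,(2-\mu-\mu^{-1})\Big)M\Big\}\,\dd z.
\]
By Theorem \ref{typethm} below, the surface has a cuspidal cross cap at $z=0$ and a cuspidal edge at every other real point.

\section{Reading the singularity type from the Bj\"orling data}\label{typesection}

\subsection{Criteria for frontals and fronts}
A smooth map $f$ from a plane domain to $\R^3$ is a \emph{frontal} if there is a smooth Euclidean unit vector field $\nn$ with $\nn\cdot\dd f=0$. It is a \emph{front} if, in addition, $(f,\nn)$ is an immersion. Both notions are invariant under diffeomorphisms of source and target, and cuspidal edges and swallowtails are fronts.

A singular point of a frontal is \emph{non-degenerate} if the function $\det(f_x,f_y,\nn)$ has non-zero differential there. Nearby, the singular set is then a regular curve $\gamma$, and $\ker\dd f$ is spanned by a smooth non-vanishing vector field $\eta$ along $\gamma$.

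\begin{proposition}[\cite{krsuy}; {\cite[Section 1 and Corollary 1.5]{fsuy}}]\label{criteria}
Let $\gamma(0)$ be a non-degenerate singular point of a frontal $f$, and define along $\gamma$
\[
\delta=\det(\gamma',\eta),\qquad \psi=\det\big((f\circ\gamma)',\,\dd\nn(\eta),\,\nn\big).
\]
If $f$ is a front near $\gamma(0)$, this point is a cuspidal edge if and only if $\delta(0)\ne0$, and a swallowtail if and only if $\delta(0)=0$ and $\delta'(0)\ne0$. For any frontal, it is a cuspidal cross cap if and only if $\delta(0)\ne0$, $\psi(0)=0$ and $\psi'(0)\ne0$.
\end{proposition}

\subsection{Cuspidal edges, swallowtails and cuspidal cross caps}

\begin{theorem}[Brander]\label{typethm}
The surface $f$ of Theorem \ref{bjorlingthm} is a frontal near $z=0$, and this singular point is non-degenerate if and only if $\theta'(0)\ne0$. In that case it is
\begin{enumerate}
\item a cuspidal edge if and only if $s(0)\ne0$ and $t(0)\ne0$;
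\item a swallowtail if and only if $s(0)=0$, $s'(0)\ne0$ and $t(0)\ne0$;
\item a cuspidal cross cap if and only if $t(0)=0$, $t'(0)\ne0$ and $s(0)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{locallemma}, $f$ is a frontal with $\nn=m/|m|$, and
\[
\det(f_x,f_y,\nn)=4|w|^2\,|m|\,\sinh\beta.
\]
So the claim about non-degeneracy follows from \eqref{jet}.

Assume $\theta'(0)\ne0$. Near $0$ the singular set is then $\gamma(x)=(x,0)$, and $\nn$ is the only unit normal up to sign. We can take $\eta=t\,\partial_x-s\,\partial_y$. Along $J$, \eqref{jet} gives $m=(\cos\theta,\sin\theta,-1)$ and $\dd m=\theta'\ell'(\theta)\,\dd x$, which is orthogonal to $m$. Since $\det(\ell(\theta),\ell'(\theta),m)=-2$, we obtain
\[
\dd\nn(\eta)=\frac{t\,\theta'}{\sqrt2}\,\ell'(\theta),\qquad \delta=-s,\qquad \psi=-s\,t\,\theta'.
\]
The first formula shows that $f$ is a front near $0$ exactly when $t(0)\ne0$. All three statements now follow from Proposition \ref{criteria}.
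\end{proof}

\begin{remark}
In \cite{brander}, non-degeneracy is first defined by a condition $\dd h\neq0$, and this too amounts to $\theta'\ne0$. To define $h$ near $J$, write $\Phi_\omega=FB'$ with $F\in\uu_1$ and $B'\in\uu^\C_+$, where $B'_0$ has first row $(\rho,\kappa)$ with $\rho>0$. Then $h=\rho^2|\rho+\kappa|^2-1$. Our factor $B$ is $F(1)B'\omega$, and $F(1)$ preserves the form $|p|^2-|q|^2$. Hence $h=\rho^2(|p|^2-|q|^2)=\rho^2|q|^2(e^{-2\beta}-1)$, and $\dd h$ is a non-zero multiple of $\dd\beta=\theta'\dd y$ along $J$.
\end{remark}

\end{document}
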